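\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Rational Rogers functions and fluctuation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
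A short proof is given of Kwa\'snicki's theorem on L\'evy processes with completely monotone jumps: the Laplace exponents $\kappa^\ua(\tau;\xi)$ and $\kappa^\da(\tau;\xi)$ of the ladder processes, and suitable ratios of them, are complete Bernstein functions of each variable. No balance condition is imposed. When the L\'evy--Khintchine exponent is rational, the Wiener--Hopf factors are products over the roots of a polynomial, and the theorem follows from Vi\`ete's formula for the product of these roots. The general case is a pointwise limit.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

This article concerns the Wiener--Hopf factorisation of \emph{Rogers functions}, that is, functions $f$ which are holomorphic in the right half-plane and satisfy $\re(f(\xi)/\xi) \ge 0$ there. The class goes back to Rogers~\cite{r83}, and it was named and studied systematically by Kwa\'snicki~\cite{k13,k19}.

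Let $X_t$ be a real-valued L\'evy process with L\'evy--Khintchine exponent $\Psi$, so that $\ex e^{i\xi X_t} = e^{-t\Psi(\xi)}$. The exponent $\Psi$ is called a Rogers function if it agrees with one on $(0,\infty)$. This happens exactly when $X_t$ has \emph{completely monotone jumps}, meaning that its L\'evy measure has a density which is a completely monotone function of $|x|$ on each of the two half-lines; see~\cite[Theorem~3.3]{k19}. Only the analytic condition is used below.

The purpose of the article is to give an elementary proof of the following theorem. Here $\kappa^\ua(\tau;\xi)$ and $\kappa^\da(\tau;\xi)$ are the Laplace exponents of the ascending and descending ladder processes, defined in~\eqref{eq:fristedt}.

\begin{theorem}[Kwa\'snicki~\cite{k13,k19}]
\label{th:main}
Suppose that the L\'evy--Khintchine exponent of $X_t$ is a Rogers function.
\begin{enumerate}[label=\rm(\alph*)]
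\item\label{it:a}
Both $\kappa^\ua(\tau;\xi)$ and $\kappa^\da(\tau;\xi)$ are complete Bernstein functions of $\xi$ for every $\tau \ge 0$, and of $\tau$ for every $\xi \ge 0$.
\item\label{it:b}
If $0 \le \tau_1 \le \tau_2$, then $\kappa^\ua(\tau_1;\xi)/\kappa^\ua(\tau_2;\xi)$ and $\kappa^\da(\tau_1;\xi)/\kappa^\da(\tau_2;\xi)$ are complete Bernstein functions of $\xi$.
\item\label{it:c}
If $0 \le \xi_1 \le \xi_2$, then $\kappa^\ua(\tau;\xi_1)/\kappa^\ua(\tau;\xi_2)$ and $\kappa^\da(\tau;\xi_1)/\kappa^\da(\tau;\xi_2)$ are complete Bernstein functions of $\tau$.
\item\label{it:d}
If $\xi, \eta \ge 0$, then $\kappa^\ua(\tau;\xi)\kappa^\da(\tau;\eta)$ is a complete Bernstein function of $\tau$.
\end{enumerate}
The same holds if $X_t$ is in addition killed at a constant rate.
\end{theorem}

\begin{remark}
The statement about $\xi$ in~\ref{it:a} is essentially due to Rogers~\cite{r83}. The difficulty lies in the variable $\tau$. Parts~\ref{it:a}--\ref{it:c} form the main result of~\cite{k13} (Theorem~1.1 there), where $\Psi$ is required to be \emph{nearly balanced}. This restriction was removed in~\cite[Theorem~1.1]{k19}, which also contains~\ref{it:d}.

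Both proofs develop an argument given for symmetric processes in~\cite{kmr13}. The contour in a Baxter--Donsker-type integral is moved to the set on which the Rogers function is real, called its \emph{spine}, and one then integrates by parts. This needs a detailed study of the geometry and regularity of the spine, together with estimates that justify the change of contour. The subsequent works~\cite{k25,kw26} are also built on the spine.
\end{remark}

\begin{remark}
The proof below does not use the spine, boundary values or estimates of Rogers functions, and it relies on no result proved in~\cite{k13,k19,r83}. Besides textbook complex analysis and probability, it needs only the two classical facts stated in Section~\ref{sec:pre}.

Several of its ingredients are known, and they are proved here for completeness. Approximation by processes with hyperexponential jumps is a standard numerical tool; see Jeannin and Pistorius~\cite{jp10} and Hackmann and Kuznetsov~\cite{hk16}. The product formula for the Wiener--Hopf factors of such processes (Lemma~\ref{lem:product}) can be found in~\cite{jp10,lm08}. The link between interlacing and the Nevanlinna--Pick property, which underlies Lemma~\ref{lem:real}, is used by Kuznetsov, Kyprianou and Pardo~\cite{kkp12}. The cross-ratio~\eqref{eq:cross} and the limits~\eqref{eq:limits} appear in~\cite[Section~2]{k19}, where they serve to derive the Baxter--Donsker formula.

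The step which appears to be new is the proof of Lemma~\ref{lem:complex}, based on the identity~\eqref{eq:angles} for the roots at complex values of $\tau$. Such roots were earlier studied numerically by Kuznetsov~\cite{ku10}, and for large $|\tau|$ by Hackmann~\cite{h17}.
\end{remark}

\begin{remark}
The spine also yields integral formulae for the Laplace transform of the supremum of $X_t$; see~\cite[Theorem~1.5]{k13} and~\cite{k25}. These are separate results, stated in terms of the spine, and they are not considered here.
\end{remark}

Section~\ref{sec:ex} explains the idea on the example of Brownian motion with drift, and Section~\ref{sec:pre} collects the results quoted without proof. Rational Rogers functions and their roots are studied in Section~\ref{sec:rational}, which involves no probability. Theorem~\ref{th:main} is deduced in Section~\ref{sec:ft}.

Throughout, $\C_\ra$ and $\C_\ua$ are the open right and upper half-planes, and $\Omega = \C \setminus (-\infty,0]$. The symbols $\Arg z$, $\log z$ and $\sqrt{z}$ denote the principal branches on $\Omega$.

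\section{Quadratic Rogers functions}
\label{sec:ex}

This section is for illustration only. Brownian motion with drift $b$ corresponds to $f(\xi) = \tfrac12 \xi^2 - i b \xi$, and $\ex e^{z X_t} = e^{t\psi(z)}$ with $\psi(z) = \tfrac12 z^2 + b z$. The solutions of $\psi(z) = \tau$ are $\zeta^\ua(\tau)$ and $-\zeta^\da(\tau)$, where
\[
 \zeta^\ua(\tau) = \sqrt{b^2 + 2\tau} - b, \qquad \zeta^\da(\tau) = \sqrt{b^2 + 2\tau} + b .
\]
Up to constant factors, $\kappa^\ua(\tau;\xi) = \xi + \zeta^\ua(\tau)$ and $\kappa^\da(\tau;\xi) = \xi + \zeta^\da(\tau)$. If $\tau \in \C_\ua$, then $\zeta^\ua(\tau)$ and $\zeta^\da(\tau)$ lie in $\C_\ua$, and their product is $2\tau$. Their arguments are therefore positive and add up to $\Arg \tau$.

When exponentially distributed jumps are added, there are more solutions, and $\kappa^\ua(\tau;\xi)$ contains several factors $\xi + \zeta^\ua_j(\tau)$. Each of them still lies in $\C_\ua$, and what has to be shown is that the sum of their arguments does not exceed $\pi$. The solutions are no longer explicit, but their product is still a constant multiple of $\tau$. As in the quadratic case, this forces the arguments of all the numbers $\zeta^\ua_j(\tau)$ and $\zeta^\da_j(\tau)$ to add up to $\Arg \tau$. Adding $\xi \ge 0$ can only make an argument smaller.

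\section{Preliminaries}
\label{sec:pre}

A function $g : (0,\infty) \to [0,\infty)$ is a \emph{complete Bernstein function} if it has a holomorphic extension to $\Omega$ with $\im g \ge 0$ in $\C_\ua$; see~\cite[Theorem~6.2]{ssv12} for equivalent definitions. In particular, $e^h$ is a complete Bernstein function whenever $h$ is holomorphic in $\Omega$, real on $(0,\infty)$, and $0 \le \im h \le \pi$ in $\C_\ua$. The class is clearly preserved under multiplication by positive constants and under the shifts $g \mapsto g(\cdot + c)$ with $c \ge 0$.

\begin{proposition}[{\cite[Corollary~7.6]{ssv12}}]
\label{prop:limit}
If a sequence of complete Bernstein functions has a finite limit at every point of $(0,\infty)$, then the limit is a complete Bernstein function.
\end{proposition}

\begin{theorem}[{Nevanlinna representation, \cite[Chapter~II]{d74}}]
\label{th:nevanlinna}
If $m$ is holomorphic in $\C_\ua$ and $\im m \ge 0$, then there are $a \ge 0$, $b \in \R$ and a finite nonnegative measure $\mu$ on $\R$ such that
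\begin{equation}
\label{eq:nevanlinna}
 m(z) = a z + b + \int_\R \frac{1 + s z}{s - z} \, \mu(ds), \qquad z \in \C_\ua .
\end{equation}
\end{theorem}

\section{Rational Rogers functions}
\label{sec:rational}

\subsection{Definition and approximation}

If a function $f$ holomorphic in $\C_\ra$ is written as $f(\xi) = -i \xi \, m(i\xi)$, then $\re(f(\xi)/\xi) = \im m(i\xi)$. Hence $f$ is a Rogers function if and only if $\im m \ge 0$ in $\C_\ua$.

\begin{definition}
A Rogers function $f(\xi) = -i\xi \, m(i\xi)$ is \emph{hyperexponential} if
\begin{equation}
\label{eq:m}
 m(z) = a z + b + \sum_{k = 1}^n \frac{w_k}{s_k - z} \, ,
\end{equation}
where $a > 0$, $b \in \R$, $n \ge 0$, $w_k > 0$, and $s_1, \ldots, s_n$ are distinct nonzero real numbers.
\end{definition}

Every function of the form~\eqref{eq:m} maps $\C_\ua$ into $\C_\ua$ and satisfies $m(\bar z) = \overline{m(z)}$.

\begin{lemma}
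\label{lem:approx}
Every Rogers function is a pointwise limit in $\C_\ra$ of hyperexponential ones.
\end{lemma}

\begin{proof}
Represent $m$ as in~\eqref{eq:nevanlinna}. Choose Borel functions $u_N : \R \to \R \setminus \{0\}$, each with finitely many values, such that $u_N(s) \to s$ for all $s \in \R$, and let
\[
 m_N(z) = \Bigl(a + \frac{1}{N}\Bigr) z + b + \int_\R \frac{1 + u_N(s) z}{u_N(s) - z} \, \mu(ds) .
\]
Since $(1 + u z)/(u - z) = (1 + u^2)/(u - z) - u$, the function $m_N$ has the form~\eqref{eq:m}. For fixed $z \in \C_\ua$, the kernel $(1 + u z)/(u - z)$ is bounded and continuous in $u \in \R$. Thus $m_N(z) \to m(z)$ by dominated convergence.
\end{proof}

\subsection{Real roots}

For the rest of this section, $m$ is given by~\eqref{eq:m} and $\psi(z) = z \, m(z)$. For $\tau \in \C$, let
\begin{equation}
\label{eq:p}
 P_\tau(z) = (\tau - \psi(z)) \prod_{k = 1}^n \Bigl(1 - \frac{z}{s_k}\Bigr) .
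\end{equation}
This is a polynomial in $z$ of degree $n + 2$. Its leading coefficient does not depend on $\tau$, and $P_\tau(0) = \tau$. Since $P_\tau(s_k) \ne 0$, the roots of $P_\tau$ are exactly the solutions of $z \, m(z) = \tau$.

Let $\tau > 0$. The points $0, s_1, \ldots, s_n$ cut $\R$ into $n + 2$ open intervals, and on each of them the function $m(z) - \tau/z$ increases strictly from $-\infty$ to $\infty$. Hence each interval contains exactly one root of $P_\tau$. By counting, these roots are simple and there are no others. Denote the positive roots by $\zeta^\ua_j(\tau)$ and the negative ones by $-\zeta^\da_j(\tau)$, with $j$ labelling the intervals in the corresponding half-line.

\begin{lemma}
\label{lem:real}
If $0 < \tau_1 \le \tau_2$, then
\[
 \prod_j \frac{\xi + \zeta^\ua_j(\tau_1)}{\xi + \zeta^\ua_j(\tau_2)}
\]
is a complete Bernstein function of $\xi$.
\end{lemma}

\begin{proof}
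For $z > 0$, the expression $m(z) - \tau/z$ decreases with $\tau$, so $\zeta^\ua_j(\tau_1) \le \zeta^\ua_j(\tau_2)$. The segments $[\zeta^\ua_j(\tau_1), \zeta^\ua_j(\tau_2)]$ are pairwise disjoint, because they lie in different intervals. If $E \subseteq (0,\infty)$ is their union, then the product equals $e^{h(\xi)}$ with $h(\xi) = -\int_E (\xi + s)^{-1} ds$. For $\xi \in \C_\ua$,
\[
 0 \le \im h(\xi) = \int_E \frac{\im \xi}{|\xi + s|^2} \, ds \le \int_\R \frac{\im \xi}{|\xi + s|^2} \, ds = \pi . \qedhere
\]
\end{proof}

\subsection{Complex roots}

The next lemma is the core of the argument.

\begin{lemma}
\label{lem:complex}
If $0 \le \xi_1 \le \xi_2$ and $0 \le \eta_1 \le \eta_2$, then
\begin{equation}
\label{eq:key}
 \prod_j \frac{\xi_1 + \zeta^\ua_j(\tau)}{\xi_2 + \zeta^\ua_j(\tau)} \, \prod_j \frac{\eta_1 + \zeta^\da_j(\tau)}{\eta_2 + \zeta^\da_j(\tau)}
\end{equation}
is a complete Bernstein function of $\tau$.
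\end{lemma}

\begin{proof}
\emph{Part I. Location of the roots.}
For $\tau \in \Omega$, consider the sector
\[
 S_\tau = \{ r e^{i \vartheta \Arg \tau} : r > 0, \ 0 \le \vartheta \le 1 \} \subseteq \Omega .
\]
We claim that every root $z$ of $P_\tau$ lies in $S_\tau$ or in $-S_\tau$. For $\tau > 0$ this was shown above. If $\tau \in \C_\ua$, then $z$ is not real, because $z \, m(z) = \tau$. When $z \in \C_\ua$, also $m(z) \in \C_\ua$. The number $\Arg z + \Arg m(z)$ then belongs to $(0, 2\pi)$ and is congruent to $\Arg \tau$ modulo $2\pi$, so it equals $\Arg \tau$. Thus $z \in S_\tau$. When $-z \in \C_\ua$, the same argument applied to $(-z)(-m(z)) = \tau$ gives $-z \in S_\tau$. The case $\im \tau < 0$ follows by conjugation.

Consequently, for every $\tau \in \Omega$ the roots of $P_\tau$, repeated according to multiplicity, can be listed as $\zeta^\ua_j(\tau)$ and $-\zeta^\da_j(\tau)$, with $\zeta^\ua_j(\tau), \zeta^\da_j(\tau) \in S_\tau$. This extends the earlier notation. The order within each list is irrelevant, as only the sums
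\[
 L^\ua(\tau;\xi) = \sum_j \log(\xi + \zeta^\ua_j(\tau)), \qquad L^\da(\tau;\xi) = \sum_j \log(\xi + \zeta^\da_j(\tau)),
\]
with $\xi \ge 0$, will be used.

\emph{Part II. The sums are holomorphic in $\tau \in \Omega$.}
The quantity $\re(z/\sqrt{\tau})$ is positive on $S_\tau$ and negative on $-S_\tau$, so its sign tells to which list a root belongs. Fix $\tau_0 \in \Omega$. Take pairwise disjoint closed discs centred at the distinct roots of $P_{\tau_0}$, so small that $\re(z/\sqrt{\tau_0})$ does not vanish on them and that the discs centred at the points $\zeta^\ua_j(\tau_0)$ are contained in $\Omega$. Let $\Gamma$ be the union of the positively oriented boundaries of the latter discs.

For $\tau$ near $\tau_0$, the sign of $\re(z/\sqrt{\tau})$ on each disc is unchanged, and by Rouch\'e's theorem all $n + 2$ roots of $P_\tau$ lie in the interiors of the discs. The roots enclosed by $\Gamma$ are therefore exactly the $\zeta^\ua_j(\tau)$, and by the residue theorem
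\[
 L^\ua(\tau;\xi) = \frac{1}{2\pi i} \int_\Gamma \log(\xi + z) \, \frac{P_\tau'(z)}{P_\tau(z)} \, dz .
\]
The right-hand side is holomorphic in $\tau$ near $\tau_0$. For $L^\da$, use $P_\tau(-z)$ in place of $P_\tau(z)$.

\emph{Part III. Vi\`ete's formula.}
The constant term of $P_\tau$ is $\tau$ and its leading coefficient is fixed. Hence there is $c > 0$ such that $\prod_j \zeta^\ua_j(\tau) \prod_j \zeta^\da_j(\tau) = c \tau$ for all $\tau > 0$. The identity
\[
 L^\ua(\tau;0) + L^\da(\tau;0) = \log c + \log \tau
\]
thus holds on $(0,\infty)$, and by Part~II it holds in all of $\Omega$. Its imaginary part reads
\begin{equation}
\label{eq:angles}
 \sum_j \Arg \zeta^\ua_j(\tau) + \sum_j \Arg \zeta^\da_j(\tau) = \Arg \tau .
\end{equation}

The function~\eqref{eq:key} equals $e^{h(\tau)}$, where
\[
 h(\tau) = L^\ua(\tau;\xi_1) - L^\ua(\tau;\xi_2) + L^\da(\tau;\eta_1) - L^\da(\tau;\eta_2)
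\]
is holomorphic in $\Omega$ and real on $(0,\infty)$. Let $\tau \in \C_\ua$ and $\zeta \in S_\tau$. Then $\Arg(\xi + \zeta)$ is a nonnegative, nonincreasing function of $\xi \ge 0$, and so
\[
 0 \le \Arg(\xi_1 + \zeta) - \Arg(\xi_2 + \zeta) \le \Arg \zeta .
\]
The same is true with $\eta_1, \eta_2$ in place of $\xi_1, \xi_2$. Summing over the roots and using~\eqref{eq:angles}, one obtains $0 \le \im h(\tau) \le \Arg \tau < \pi$.
\end{proof}

\section{Applications to fluctuation theory}
\label{sec:ft}

\subsection{Elements of fluctuation theory}

As in~\cite{k13,k19}, the Laplace exponent of the ascending ladder process of a L\'evy process $X_t$ is given by Fristedt's formula (see~\cite[Chapter~VI]{b96}):
\begin{equation}
\label{eq:fristedt}
 \kappa^\ua(\tau;\xi) = \exp\biggl( \int_0^\infty \int_{(0,\infty)} \frac{e^{-t} - e^{-\tau t - \xi x}}{t} \, \pr(X_t \in dx) \, dt \biggr) .
\end{equation}
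The function $\kappa^\da$ is defined by the same formula for the process $-X_t$. A different normalisation of local time multiplies these functions by constants, which does not affect Theorem~\ref{th:main}. The integral converges absolutely for $\tau > 0$ and $\xi \ge 0$, because $\ex \min(1, |X_t|) = O(\sqrt{t})$ as $t \searrow 0$. The value at $\tau = 0$ is the finite monotone limit as $\tau \searrow 0$.

Let $\tau_1, \tau_2 > 0$ and $\xi_1, \xi_2 \ge 0$. By~\eqref{eq:fristedt} and dominated convergence,
\begin{equation}
\label{eq:limits}
 \lim_{\xi \nearrow \infty} \frac{\kappa^\ua(\tau_1;\xi)}{\kappa^\ua(\tau_2;\xi)} = 1, \qquad \lim_{\tau \nearrow \infty} \frac{\kappa^\ua(\tau;\xi_1)}{\kappa^\ua(\tau;\xi_2)} = 1 .
\end{equation}
The approximation will be carried out for the cross-ratio
\begin{equation}
\label{eq:cross}
\begin{aligned}
 R^\ua(\tau_1, \tau_2; \xi_1, \xi_2) & = \frac{\kappa^\ua(\tau_1;\xi_1) \, \kappa^\ua(\tau_2;\xi_2)}{\kappa^\ua(\tau_1;\xi_2) \, \kappa^\ua(\tau_2;\xi_1)} \\
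 & = \exp\biggl( -\int_0^\infty \frac{e^{-\tau_1 t} - e^{-\tau_2 t}}{t} \, \ex\bigl( e^{-\xi_1 X_t^+} - e^{-\xi_2 X_t^+} \bigr) dt \biggr) ,
\end{aligned}
\end{equation}
where $X_t^+ = \max(X_t, 0)$. The weight $(e^{-\tau_1 t} - e^{-\tau_2 t})/t$ is integrable, and the expectation is that of a bounded continuous function of $X_t$. Hence, by dominated convergence, if L\'evy processes $X^{(N)}_t$ converge to $X_t$ in distribution for each fixed $t$, then their cross-ratios converge pointwise to $R^\ua$. All this applies equally to $\kappa^\da$ and its cross-ratio $R^\da$.

\subsection{Hyperexponential processes}

Let $m$ be given by~\eqref{eq:m}. Let $X_t$ be the sum of a Brownian motion with variance $2 a t$ and mean $b t$, and of $n$ compound Poisson processes, all independent. The $k$-th of these has rate $w_k$, and its jumps are standard exponential variables divided by $s_k$. Then
\[
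 \ex e^{z X_t} = \exp\biggl( t \Bigl( a z^2 + b z + \sum_{k = 1}^n \frac{w_k z}{s_k - z} \Bigr) \biggr) = e^{t \psi(z)}, \qquad z \in i\R .
\]
Thus every hyperexponential Rogers function is the exponent of a L\'evy process.

\begin{lemma}[{see~\cite{jp10,lm08}}]
\label{lem:product}
For the above process, $\tau_1, \tau_2 > 0$ and $\xi_1, \xi_2 \ge 0$,
\begin{equation}
\label{eq:product}
 R^\ua(\tau_1, \tau_2; \xi_1, \xi_2) = \prod_j \frac{(\xi_1 + \zeta^\ua_j(\tau_1)) (\xi_2 + \zeta^\ua_j(\tau_2))}{(\xi_2 + \zeta^\ua_j(\tau_1)) (\xi_1 + \zeta^\ua_j(\tau_2))} \, ,
\end{equation}
and $R^\da$ is given by the same formula with $\zeta^\da_j$ in place of $\zeta^\ua_j$.
\end{lemma}

\begin{proof}
Fix $\tau > 0$. Since $X_t$ has finite variance, $\ex |X_t| \le C (\sqrt{t} + t)$ for some $C$, and so
\[
 M(dx) = x \int_0^\infty \frac{e^{-\tau t}}{t} \, \pr(X_t \in dx) \, dt
\]
is a finite signed measure on $\R$. For $z \in i\R$ one has $\ex(X_t e^{z X_t}) = t \psi'(z) e^{t\psi(z)}$. By Fubini's theorem and logarithmic differentiation of~\eqref{eq:p},
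\[
 \int_\R e^{z x} M(dx) = \frac{\psi'(z)}{\tau - \psi(z)} = \sum_{s \,:\, P_\tau(s) = 0} \frac{1}{s - z} - \sum_{k = 1}^n \frac{1}{s_k - z} \, .
\]
The function $1/(s - z)$ is the transform of $e^{-s x} \ind_{(0,\infty)}(x) dx$ if $s > 0$, and of $-e^{-s x} \ind_{(-\infty,0)}(x) dx$ if $s < 0$. By uniqueness of the Fourier transform, on $(0,\infty)$ the measure $M$ has density
\[
 \sum_j e^{-\zeta^\ua_j(\tau) x} - \sum_{k \,:\, s_k > 0} e^{-s_k x} .
\]
Therefore, by~\eqref{eq:fristedt} and Frullani's integral,
\[
 \log \frac{\kappa^\ua(\tau;\xi_1)}{\kappa^\ua(\tau;\xi_2)} = \int_{(0,\infty)} \frac{e^{-\xi_2 x} - e^{-\xi_1 x}}{x} \, M(dx) = \sum_j \log \frac{\xi_1 + \zeta^\ua_j(\tau)}{\xi_2 + \zeta^\ua_j(\tau)} - \sum_{k \,:\, s_k > 0} \log \frac{\xi_1 + s_k}{\xi_2 + s_k} \, .
\]
The last sum does not depend on $\tau$, and~\eqref{eq:product} follows. Passing to $-X_t$ replaces $m(z)$ by $-m(-z)$, which again has the form~\eqref{eq:m}, and changes the signs of all roots. This gives the formula for $R^\da$.
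\end{proof}

\subsection{Processes with completely monotone jumps}

It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that there is no killing, and consider two statements:
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:i}
if $0 < \tau_1 \le \tau_2$ and $\xi_2 \ge 0$, then $R^\ua(\tau_1, \tau_2; \xi, \xi_2)$ is a complete Bernstein function of~$\xi$;
\item\label{it:ii}
if $0 \le \xi_1 \le \xi_2$, $0 \le \eta_1 \le \eta_2$ and $\tau_2 > 0$, then $R^\ua(\tau, \tau_2; \xi_1, \xi_2) R^\da(\tau, \tau_2; \eta_1, \eta_2)$ is a complete Bernstein function of $\tau$.
\end{enumerate}
For a hyperexponential exponent, Lemma~\ref{lem:product} shows that these functions are positive constant multiples of those in Lemmas~\ref{lem:real} and~\ref{lem:complex}, so both statements hold.

In general, Lemma~\ref{lem:approx} provides processes $X^{(N)}_t$ with hyperexponential exponents which converge to $\Psi$ on $(0,\infty)$, and hence, by conjugation, on $\R$. By L\'evy's continuity theorem, $X^{(N)}_t$ converges to $X_t$ in distribution for each $t$, and so the cross-ratios converge. By Proposition~\ref{prop:limit}, statements~\ref{it:i} and~\ref{it:ii} hold for $X_t$. The same proposition is used in each of the limits below.

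Let $\xi_2 \nearrow \infty$ in~\ref{it:i}. By~\eqref{eq:limits}, this gives~\ref{it:b} for $\kappa^\ua$ and $\tau_1 > 0$. If $f$ is the Rogers function of $X_t$, then $-X_t$ corresponds to the Rogers function $\overline{f(\bar\xi)}$, so the same is true for $\kappa^\da$. Next, let $\tau_2 \nearrow \infty$ in~\ref{it:ii}. By~\eqref{eq:limits},
\begin{equation}
\label{eq:double}
 \frac{\kappa^\ua(\tau;\xi_1)}{\kappa^\ua(\tau;\xi_2)} \, \frac{\kappa^\da(\tau;\eta_1)}{\kappa^\da(\tau;\eta_2)}
\end{equation}
is a complete Bernstein function of $\tau$. Taking $\eta_1 = \eta_2$ or $\xi_1 = \xi_2$ proves~\ref{it:c}.

Again by~\eqref{eq:limits}, for $\tau > 0$ and $\xi \ge 0$,
\[
 \kappa^\ua(\tau;\xi) = \lim_{\tau_2 \nearrow \infty} \kappa^\ua(\tau_2;1) \, \frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(\tau_2;\xi)} = \lim_{\xi_2 \nearrow \infty} \kappa^\ua(1;\xi_2) \, \frac{\kappa^\ua(\tau;\xi)}{\kappa^\ua(\tau;\xi_2)} \, ,
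\]
and likewise for $\kappa^\da$. Thus~\ref{it:a} follows from~\ref{it:b} and~\ref{it:c}, apart from the case $\tau = 0$. The second limit, applied to both factors of~\eqref{eq:double}, gives~\ref{it:d}. The cases $\tau = 0$ in~\ref{it:a} and $0 = \tau_1 < \tau_2$ in~\ref{it:b} follow by letting $\tau \searrow 0$ and $\tau_1 \searrow 0$, and for $\tau_1 = \tau_2$ the ratios in~\ref{it:b} are constant.

Finally, killing at rate $c$ multiplies $\pr(X_t \in dx)$ in~\eqref{eq:fristedt} by $e^{-c t}$. It therefore replaces $\kappa^\ua(\tau;\xi)$ by $\kappa^\ua(\tau + c;\xi)/\kappa^\ua(1 + c;0)$, and similarly for $\kappa^\da$. This preserves~\ref{it:a}--\ref{it:d}.
\end{proof}

\begin{remark}
For compound Poisson processes, the factor
\[
 \kappa^\bullet(\tau) = \exp\biggl( \int_0^\infty \frac{e^{-t} - e^{-\tau t}}{t} \, \pr(X_t = 0) \, dt \biggr)
\]
is often included in one of $\kappa^\ua$ and $\kappa^\da$. Theorem~\ref{th:main} holds with this convention too. Parts~\ref{it:b} and~\ref{it:c} are unaffected, and killing is handled as above. Without killing, Frullani's integral gives $\kappa^\bullet(\tau) \kappa^\ua(\tau;0) \kappa^\da(\tau;0) = \tau$. Hence
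\[
 \kappa^\bullet(\tau) \kappa^\ua(\tau;\xi_2) \kappa^\da(\tau;\eta_2) = \tau / g(\tau),
\]
where $g$ is the function~\eqref{eq:double} with $\xi_1 = \eta_1 = 0$. Since $\tau/g(\tau)$ is a complete Bernstein function whenever $g$ is a nonzero one~\cite[Proposition~7.1]{ssv12}, this proves~\ref{it:d}. Dividing by $\kappa^\da(1;\eta_2)$ and letting $\eta_2 \nearrow \infty$ proves~\ref{it:a} for $\kappa^\bullet \kappa^\ua$, and the case of $\kappa^\bullet \kappa^\da$ is symmetric.
\end{remark}

\end{document}
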